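\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\Cbb}{{\mathbb C}}
\newcommand{\Qbb}{{\mathbb Q}}
\newcommand{\Zbb}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\Zt}{{\widetilde{Z}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{A short proof of the vanishing theorem\\ for quasi-regular varieties}
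\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The action sheaf $S_X$ of a spherical variety $X$ consists of the vector fields tangent to the complement of the open orbit. B.~Pasquier and N.~Perrin \cite{PP10} showed that $S_X$ has no higher cohomology when $X$ is quasi-regular, by reducing to a vanishing theorem of F.~Knop through a sequence of blow-ups.

We deduce their result directly from the Kawamata--Viehweg theorem. The proof uses neither the blow-ups nor Knop's theorem, and it also allows a twist by any nef line bundle.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $X$ be a smooth complex projective variety with tangent sheaf $T_X$. When $H^1(X,T_X)$ is zero, $X$ is locally rigid. Flag varieties are the basic example: their tangent sheaf has no higher cohomology at all \cite{Bo57}.

Suppose now that a connected reductive group $G$ acts on $X$ and that $X$ is spherical, {\it i.e.} a Borel subgroup $B$ has a dense orbit. Write $\Omega$ for the open $G$-orbit and $\partial X=X\setminus\Omega$ for the boundary, with its reduced structure. The vector fields tangent to $\partial X$, that is, the derivations preserving its ideal, form the action sheaf $S_X\subset T_X$. One calls $X$ regular if it has no color, which means that a $B$-stable prime divisor cannot contain a $G$-orbit unless it is $G$-stable. The work of F.~Bien and M.~Brion \cite{BB96} and of F.~Knop \cite[Theorem 4.1]{Kn94} gives the following result.

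\begin{teo}\label{BBK}
If $X$ is regular, then $H^i(X,S_X)=0$ for all $i>0$.
\end{teo}

B.~Pasquier and N.~Perrin extended it to a class which contains the smooth projective horospherical varieties and the smooth projective spherical varieties of rank one. Recall that the rank is that of the lattice of weights of $B$-eigenvectors in the function field. It is also the minimal codimension of an orbit of the unipotent radical of $B$.

\begin{defi}
A smooth projective spherical variety $X$ of rank $n$ is quasi-regular if the irreducible components $Z_1,\dots,Z_r$ of $\partial X$ satisfy:
\begin{itemize}
\item[(QR1)] each $Z_i$ is smooth, of rank $n-1$;
\item[(QR2)] for each $G$-orbit $O$, we have $\overline{O}=\bigcap_{Z_i\supset O}Z_i$.
\end{itemize}
\end{defi}

\begin{teo}[Pasquier--Perrin \cite{PP10}]\label{main}
If $X$ is quasi-regular, then $H^i(X,S_X)=0$ for all $i>0$.
\end{teo}

The proof in \cite{PP10} first shows, with the local structure theorem and Luna's slice theorem, that the $Z_i$ meet transversally. It then blows them up one at a time, checks that quasi-regularity is preserved, and follows the action sheaf through each blow-up in local coordinates. This leaves Theorem \ref{BBK}, whose proof rests on Knop's theory of the moment map and on a theorem of J.~Koll\'ar about higher direct images.

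In this note we replace the whole chain, including the proof of Theorem \ref{BBK}, by a short argument. The point is that a stronger form of Theorem \ref{BBK} is easier to use, and can be proved directly.

\begin{teo}\label{twisted}
If $Y$ is regular and $L$ is a nef line bundle on $Y$, then $H^i(Y,\Sym^mS_Y\otimes L)=0$ for all $i>0$ and $m\geq0$.
\end{teo}

The logarithmic cotangent bundle of $Y$ has trivial log canonical class. In Section \ref{sec1} we perturb its boundary so that the Kawamata--Viehweg theorem applies, which proves Theorem \ref{twisted}. In Section \ref{sec2} we erase all the colors of $X$ at once. This gives a regular variety $Y$ and a morphism $\pi:Y\to X$ with $\pi_*S_Y=S_X$. Thanks to the twist by $L$, the higher direct images vanish with no computation.

Theorem \ref{twisted} is due to Knop when $L$ is trivial. For nef $L$, Brion notes in the introduction of \cite{Br09} that it was known only under the additional assumptions of \cite{BB96}, and we have not found the general case in the literature. The use of the moment map is Knop's idea. Lemma \ref{fibre} is also his in substance \cite{Kn90,Kn94}, as is the use of invariant Hamiltonians to describe the fibres \cite{Kn94b}; we prove the lemma by a dimension count. Our contribution is the divisor of Proposition \ref{divisor} and its use in the two steps above. A related use of the moment map, to prove that certain tangent bundles are big, appears in \cite{Li22}.

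\section{Cohomology of the action sheaf of a regular variety}\label{sec1}

In this section $Y$ is a regular variety of dimension $d$, and $\fg$ is the Lie algebra of $G$. We need only the following local properties of $Y$ (see \cite[Section 2]{BB96} or \cite[\S29]{Ti11}): the boundary $\partial Y$ is a divisor with simple normal crossings, and the vector bundle $S_Y=T_Y(-\log\partial Y)$ is generated by the vector fields coming from $\fg$.

\subsection{The moment map}

Identify $\fg$ with $\fg^*$ by a non-degenerate invariant symmetric form. Let $p:V\to Y$ be the total space of the dual of $S_Y$, and set $D=p^{-1}(\partial Y)$. Since $\det S_Y=\cO_Y(-K_Y-\partial Y)$, we have
\begin{equation}\label{CY}
K_V+D\sim0\qquad\textrm{and}\qquad p_*\cO_V=\bigoplus_{m\geq0}\Sym^mS_Y.
\end{equation}
As $\fg$ generates $S_Y$, the bundle $V$ is a subbundle of $Y\times\fg$. The second projection $\mu:V\to\fg$ is therefore projective, and its image $M$ is an affine variety. The open set $V\setminus D$ is the cotangent bundle of $\Omega$, and there $\mu$ is the usual moment map: for $\eta\in\fg$, the symplectic form identifies the vector field $x\mapsto\eta\cdot x$ with the differential of the function $\langle\mu,\eta\rangle$.

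\begin{lem}\label{closed}
Let $W$ be a closed $G$-orbit of $Y$, of codimension $c$.

(i) The variety $\mu(p^{-1}(W))$ has dimension $2d-c$.

(ii) There are $f_1,\dots,f_c\in\Cbb[\fg]^G$ which are algebraically independent on $M$.
\end{lem}

\begin{proof}
Let $w\in W$. Its stabiliser $Q$ is parabolic; let $\fq=\fl\oplus\fn$ be a Levi decomposition of its Lie algebra, with nilradical $\fn$. We have $p^{-1}(w)=\fr^\perp$, where $\fr$ is the kernel of the map from $\fg$ to the fibre of $S_Y$ at $w$. In local coordinates at $w$ where $\partial Y$ is given by $t_1\cdots t_e=0$, a basis of $S_Y$ is $t_1\partial_1,\dots,t_e\partial_e,\partial_{e+1},\dots,\partial_d$. So $\fr$ consists of the elements of $\fq$ acting by zero on the normal line at $w$ of each boundary component through $w$. In particular $[\fq,\fq]\subset\fr\subset\fq$. Taking orthogonals gives $\fr^\perp=\fa\oplus\fn$, where $\fa$ is a subspace of the center of $\fl$, of dimension $d-\dim\fn=c$.

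(i) The variety $p^{-1}(W)=G\times^Q(\fa\oplus\fn)$ is irreducible of dimension $2d-c$, so it suffices to find one finite non-empty fibre of $\mu$ on it. The nilpotent elements of $\fa\oplus\fn$ are those of $\fn$. Hence the fibres over nilpotent elements are those of $G\times^Q\fn\to G\cdot\fn$, and this map is generically finite by Richardson's theorem \cite{Ri74}.

(ii) The subspace $\fa\subset M$ lies in a Cartan subalgebra. By Chevalley's restriction theorem, $\Cbb[\fa]$ is integral over the image of $\Cbb[\fg]^G$, so this image has transcendence degree $c$.
\end{proof}

Let $k$ be an algebraic closure of $\Cbb(M)$. The generic point of $M$ defines an element $\xi\in\fg\otimes k$, and $F=\mu^{-1}(\xi)\subset Y_k$ is the geometric generic fibre of $\mu:V\to M$. It is smooth and projective over $k$, of pure dimension $2d-\dim M$, and $F\setminus D$ is dense in it. Let $C$ be the neutral component of the center of the stabiliser $G_\xi\subset G_k$. This is a connected commutative linear group which acts on $F$ and preserves $F\cap D$.

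We call stratum of $D$ an irreducible component of an intersection of components of $D$.

\begin{lem}\label{fibre}
(i) Every stratum of $D$ maps onto $M$.

(ii) Every $C$-orbit in $F\setminus D$ is open in $F$.
\end{lem}

\begin{proof}
Take any closed orbit $W$, and $f_1,\dots,f_c$ as in Lemma \ref{closed}. Let $\eta_j\in\fg\otimes k$ be the gradient of $f_j$ at $\xi$. Since $f_j$ is invariant, $\eta_j$ is fixed by $G_\xi$. As $\xi$ lies in the Lie algebra of $G_\xi$, we get $[\xi,\eta_j]=0$. Thus $\eta_j$ is a $G_\xi$-fixed element of the Lie algebra of $G_\xi$, that is, an element of the Lie algebra of $C$.

Let $x$ be a $k$-point of $F\setminus D$. The map $(f_1\circ\mu,\dots,f_c\circ\mu):V\to\mathbb{A}^c$ sends $x$ to the generic point, so it is smooth at $x$ by generic smoothness. By the chain rule, $f_j\circ\mu$ and $\langle\mu,\eta_j\rangle$ have the same differential at $x$. The vectors $\eta_1\cdot x,\dots,\eta_c\cdot x$ are therefore linearly independent, and
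$$c\ \leq\ \dim C\cdot x\ \leq\ \dim F\ =\ 2d-\dim M\ \leq\ 2d-\dim\mu(p^{-1}(W))\ =\ c.$$
Equality holds throughout. This proves (ii), and shows that $\mu(p^{-1}(W))=M$. A stratum of $D$ is the preimage of a closed $G$-stable subset of $Y$, which contains some closed orbit $W$, so (i) follows.
\end{proof}

\subsection{Moving an ample divisor to the boundary}

The boundary of $Y$ need not support an ample divisor; it may even be empty. On $V$ this defect disappears over a dense open subset of $M$.

\begin{prop}\label{divisor}
There are effective divisors $E$ and $E'$ on $V$ such that
\begin{itemize}
\item $E-E'$ is linearly equivalent to the pull-back of an ample divisor of $Y$;
\item the support of $E$ is $D$, and the support of $E'$ contains no stratum of $D$.
\end{itemize}
\end{prop}

\begin{proof}
Let $A$ be an ample $G$-linearised line bundle on $Y$. After replacing $A$ by a power, we may assume that on each connected component $F'$ of $F$ it has a non-zero section vanishing on $F'\cap D$. By the Lie--Kolchin theorem, we can choose this section to be an eigenvector of $C$. Its zero set is then exactly $F'\cap D$, because $F'\setminus D$ is a single $C$-orbit by Lemma \ref{fibre}(ii). Together these sections give $s\in H^0(F,A)$ with zero set $F\cap D$.

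The section $s$ has finitely many conjugates under the Galois group of $k$ over $\Cbb(M)$, and they all have the same zero set. Their product is defined over $\Cbb(M)$, so it is a rational section $\sigma$ of a positive power of $p^*A$ on $V$. Write $\operatorname{div}(\sigma)=E-E'$, where $E$ collects the components which dominate $M$. Then $E$ is effective, and its support is $D$ since all components of $D$ dominate $M$ by Lemma \ref{fibre}(i).

As $M$ is affine, some non-zero $h\in\Cbb[M]$ vanishes on the images of the components of $E'$. Dividing $\sigma$ by a high power of $h\circ\mu$ makes $E'$ effective and leaves $E$ unchanged. No component of $E'$ dominates $M$, so by Lemma \ref{fibre}(i) none contains a stratum.
\end{proof}

\subsection{Proof of Theorem \ref{twisted}}

Let $\Delta$ be an effective $\Qbb$-divisor on $V$ and $\nu:V'\to V$ a log resolution of $(V,\Delta)$. The log discrepancy of a prime divisor $\Gamma\subset V'$ is $a_\Gamma(\Delta)=1+\mult_\Gamma(K_{V'}-\nu^*(K_V+\Delta))$. The pair $(V,\Delta)$ is called klt if all these numbers are positive. We use the following standard result (see \cite[Theorem 1-2-5]{KMM}).

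\begin{teo}[Kawamata--Viehweg]\label{KV}
Let $\mu:V\to M$ be a projective morphism of complex varieties, with $V$ smooth and $(V,\Delta)$ klt. If $\mathcal L$ is a line bundle on $V$ such that $\mathcal L-(K_V+\Delta)$ is $\mu$-ample, then $R^i\mu_*\mathcal L=0$ for all $i>0$.
\end{teo}

Set $\Delta=D-\varepsilon E+\varepsilon E'$, with $\varepsilon>0$ rational and small. This divisor is effective, and we claim that $(V,\Delta)$ is klt. On a fixed log resolution $\nu$ of $(V,D+E')$ we have
$$a_\Gamma(\Delta)=a_\Gamma(D)+\varepsilon\mult_\Gamma(\nu^*E)-\varepsilon\mult_\Gamma(\nu^*E'),$$
and the last two terms vanish for all but finitely many $\Gamma$. Since $D$ is reduced with simple normal crossings, $a_\Gamma(D)\geq0$, with equality only if $\nu(\Gamma)$ is a stratum of $D$ (see \cite[Section 2.1]{Ko13}). In the case of equality, Proposition \ref{divisor} gives $\mult_\Gamma(\nu^*E)>0$ and $\mult_\Gamma(\nu^*E')=0$. The claim follows.

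By \eqref{CY}, we have $p^*L-(K_V+\Delta)\sim_\Qbb p^*L+\varepsilon(E-E')$. This is the pull-back of an ample class of $Y$, so it is $\mu$-ample. As $M$ is affine and $p$ is an affine morphism, Theorem \ref{KV} yields, for $i>0$,
$$\bigoplus_{m\geq0}H^i(Y,\Sym^mS_Y\otimes L)=H^i(V,p^*L)=H^0(M,R^i\mu_*p^*L)=0.$$
This proves Theorem \ref{twisted}.\hfill$\square$

\section{Application to quasi-regular varieties}\label{sec2}

It remains to write $S_X$ as the direct image of the action sheaf of a regular variety. We do this by comparing the valuations attached to the two boundaries.

\subsection{Spherical embeddings}

Let $\Omega$ be a spherical homogeneous space of rank $n$. An embedding of $\Omega$ is a normal $G$-variety with open orbit $\Omega$. Let $N$ be the dual of the lattice of weights of $B$-eigenvectors in $\Cbb(\Omega)$. By restriction to these eigenvectors, a $\Qbb$-valued valuation of $\Cbb(\Omega)$ defines a point of $N_\Qbb$. This identifies the set of $G$-invariant valuations with a convex cone $\cV\subset N_\Qbb$. The cone $\cC_O\subset N_\Qbb$ of an orbit $O$ of an embedding is spanned by the valuations of the $B$-stable prime divisors containing $O$.

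We recall the standard facts that we need. Items (a), (b) and (c) belong to the Luna--Vust theory \cite{Kn91}. Item (d) follows from the description of Cartier divisors \cite[Proposition 3.1]{Br89}, and its converse from \cite[Theorem 29.1]{Ti11}. For (e), see \cite{Br89} or \cite[Corollary 3.3.13]{Pe17}.

\begin{teo}\label{LV}
Let $X$ be a complete embedding of $\Omega$, and let $O$, $O'$ be orbits of $X$.
\begin{itemize}
\item[(a)] The rank of $O$ is $n-\dim\cC_O$. A valuation $v\in\cV$ has center $\overline O$ if and only if it lies in the relative interior of $\cC_O$.
\item[(b)] We have $O\subset\overline{O'}$ if and only if $\cC_{O'}$ is a face of $\cC_O$. Every face of $\cC_O$ whose relative interior meets $\cV$ is the cone of an orbit.
\item[(c)] If all the cones of $X$ lie in $\cV$, there is a complete embedding $Y$ without color which has the same cones, and the identity of $\Omega$ extends to a morphism $Y\to X$.
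\item[(d)] If $X$ is smooth, each of its cones is spanned by part of a basis of $N$. The converse holds if $X$ has no color.
\item[(e)] The variety $X$ is projective if and only if the union of its cones carries a strictly convex function which is linear on each cone.
\end{itemize}
\end{teo}

\subsection{Action sheaf and valuations}

Let $Z$ be a proper irreducible closed subset of a smooth variety $X$, and let $\fm_Z$ be the maximal ideal of the regular local ring $\cO_{X,Z}$. The $\fm_Z$-adic order extends to a valuation $\ord_Z$ of $\Cbb(X)$, with center $Z$ and value group $\Zbb$. We say that a derivation $\theta$ of $\Cbb(X)$ is logarithmic for a valuation $v$ if $v(\theta f)\geq v(f)$ for all $f\in\Cbb(X)$.

\begin{lem}\label{val}
Let $X$ be a smooth embedding of $\Omega$ and $U\subset X$ a non-empty open subset. Then $S_X(U)$ is the space of vector fields on $U\cap\Omega$ which are logarithmic for $\ord_Z$, for every component $Z$ of $\partial X$ meeting $U$.
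\end{lem}

\begin{proof}
A section $\theta\in S_X(U)$ preserves $\cO_{X,Z}$ and $\fm_Z$, hence all powers of $\fm_Z$. This gives the inequality for $f\in\cO_{X,Z}$. It extends to quotients because $f\mapsto\theta f/f$ turns products into sums.

Conversely, let $\theta$ be a vector field on $U\cap\Omega$ satisfying the inequalities. It has no pole along the components $Z$ of codimension one, so it is regular on the smooth variety $U$. It also preserves each $\fm_Z$, so it preserves the ideal of $\partial X$.
\end{proof}

The variety $Y$ in the next statement is the one reached by blow-ups in \cite{PP10}, where the link between quasi-regularity and the inclusions $\cC_O\subset\cV$ was observed.

\begin{prop}\label{model}
If $X$ is quasi-regular, there are a regular variety $Y$ and a birational morphism $\pi:Y\to X$ such that $\pi_*S_Y=S_X$.
\end{prop}

\begin{proof}
The valuations $v_i=\ord_{Z_i}$ are $G$-invariant. By (QR1) and Theorem \ref{LV}(a), the cone of the open orbit of $Z_i$ is the ray through $v_i$.

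Let $O$ be an orbit of $X$. By (b), the $v_i$ with $Z_i\supset O$ lie on edges of $\cC_O$. This cone is simplicial by (d), so they span a face of it. The face lies in $\cV$ by convexity, hence is the cone of an orbit $O'$. Now (b) and (QR2) give
$$\overline O\subset\overline{O'}\subset\bigcap_{Z_i\supset O}Z_i=\overline O.$$
Thus $O=O'$ and $\cC_O\subset\cV$.

Let $\pi:Y\to X$ be given by (c). Having the same cones as $X$, the variety $Y$ is smooth by (d) and projective by (e), so it is regular. By (b), the components $\Zt_1,\dots,\Zt_r$ of $\partial Y$ correspond to the same rays as $Z_1,\dots,Z_r$. By (a), $\ord_{\Zt_i}$ is then a positive multiple of $v_i$, and the two are equal since both have value group $\Zbb$. Comparing centers gives $\pi(\Zt_i)=Z_i$. Lemma \ref{val} now describes $S_X(U)$ and $S_Y(\pi^{-1}(U))$ by the same conditions, for every open subset $U$ of $X$.
\end{proof}

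\subsection{Proof of Theorem \ref{main}}

Take $\pi:Y\to X$ as in Proposition \ref{model}. By Serre's theorems, there is an ample line bundle $H$ on $X$ such that all the sheaves $R^i\pi_*S_Y\otimes H$ are globally generated and have no higher cohomology. For $i>0$, the Leray spectral sequence and Theorem \ref{twisted}, applied to the nef line bundle $\pi^*H$, give
$$H^0(X,R^i\pi_*S_Y\otimes H)=H^i(Y,S_Y\otimes\pi^*H)=0.$$
Hence $R^i\pi_*S_Y=0$ for $i>0$. Since $\pi_*S_Y=S_X$, Theorem \ref{twisted} with $L=\cO_Y$ now gives
$$H^i(X,S_X)=H^i(Y,S_Y)=0\qquad\textrm{for all } i>0.$$
This proves Theorem \ref{main}.\hfill$\square$

\begin{rem}
The same proof shows that $H^i(X,S_X\otimes L)=0$ for all $i>0$ and every nef line bundle $L$ on $X$. The smoothness of the $Z_i$, which is part of (QR1), was not used.
\end{rem}

\begin{thebibliography}{KMM87}

\bibitem[BB96]{BB96} F.~Bien and M.~Brion, \emph{Automorphisms and local rigidity of regular varieties}, Compositio Math. 104 (1996), 1--26.

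\bibitem[Bo57]{Bo57} R.~Bott, \emph{Homogeneous vector bundles}, Ann. of Math. 66 (1957), 203--248.

\bibitem[Br89]{Br89} M.~Brion, \emph{Groupe de Picard et nombres caract\'eristiques des vari\'et\'es sph\'eriques}, Duke Math. J. 58 (1989), 397--424.

\bibitem[Br09]{Br09} M.~Brion, \emph{Vanishing theorems for Dolbeault cohomology of log homogeneous varieties}, Tohoku Math. J. 61 (2009), 365--392; arXiv:0812.2658.

\bibitem[KMM87]{KMM} Y.~Kawamata, K.~Matsuda and K.~Matsuki, \emph{Introduction to the minimal model problem}, Adv. Stud. Pure Math. 10 (1987), 283--360.

\bibitem[Kn90]{Kn90} F.~Knop, \emph{Weylgruppe und Momentabbildung}, Invent. Math. 99 (1990), 1--23.

\bibitem[Kn91]{Kn91} F.~Knop, \emph{The Luna--Vust theory of spherical embeddings}, Proceedings of the Hyderabad Conference on Algebraic Groups, Manoj Prakashan, 1991, 225--249.

\bibitem[Kn94a]{Kn94} F.~Knop, \emph{A Harish-Chandra homomorphism for reductive group actions}, Ann. of Math. 140 (1994), 253--288.

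\bibitem[Kn94b]{Kn94b} F.~Knop, \emph{The asymptotic behavior of invariant collective motion}, Invent. Math. 116 (1994), 309--328.

\bibitem[Ko13]{Ko13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Mathematics 200, Cambridge University Press, 2013.

\bibitem[Li22]{Li22} J.~Liu, \emph{On moment map and bigness of tangent bundles of $G$-varieties}, arXiv:2202.11433.

\bibitem[PP10]{PP10} B.~Pasquier and N.~Perrin, \emph{Local rigidity of quasi-regular varieties}, Math. Z. 265 (2010), 589--600; arXiv:0807.2327.

\bibitem[Pe17]{Pe17} N.~Perrin, \emph{Sanya lectures: geometry of spherical varieties}, arXiv:1705.10204.

\bibitem[Ri74]{Ri74} R.~W.~Richardson, \emph{Conjugacy classes in parabolic subgroups of semisimple algebraic groups}, Bull. London Math. Soc. 6 (1974), 21--24.

\bibitem[Ti11]{Ti11} D.~A.~Timashev, \emph{Homogeneous spaces and equivariant embeddings}, Encyclopaedia of Mathematical Sciences 138, Springer, 2011.

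\end{thebibliography}

\end{document}
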